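\documentclass[12pt]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\TGr}{TGr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\init}{\mathsf{in}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\spCone}{\mathcal{C}_{\mathsf{sp}}}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
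\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that the Grassmannian $\Gr_0(3,8)$ is sch\"on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the theorem of Corey and Luber that every initial degeneration of the open Grassmannian $\Gr_0(3,8)$ is smooth. Over one orbit of cones, which comes from the M\"obius--Kantor configuration, the degeneration is a disjoint union of two tori. Every other initial degeneration is an open subvariety of $\A^{15}$. The proof removes one point at a time by means of the three-term Pl\"ucker relations, and it requires no knowledge of the fan structure of the tropical Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Each point of the tropicalization of a subvariety $X$ of a torus determines an initial degeneration of $X$, and $X$ is called \textit{sch\"on} when none of these schemes is singular. The notion is due to Tevelev \cite{Tevelev}, and this formulation of it to Helm and Katz \cite{HelmKatz}. It guarantees that the tropical compactifications of $X$ have at worst toroidal singularities.

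Let $\Gr_0(r,n)$ be the variety of $r$-planes in $\C^n$ with no vanishing Pl\"ucker coordinate, and let $\TGr_0(r,n)$ be its tropicalization. Tevelev \cite{Tevelev} showed that $\Gr_0(2,n)$ is sch\"on, Luxton \cite{Luxton} treated $\Gr_0(3,6)$, and Corey \cite{Corey} treated $\Gr_0(3,7)$. The next case is the main theorem of Corey and Luber \cite{CoreyLuber}.

\begin{theorem}
\label{thm:schoen}
Every initial degeneration of $\Gr_0(3,8)$ is smooth; that is, $\Gr_0(3,8)$ is sch\"on.
\end{theorem}

Their proof, which is the only one we know of, embeds each initial degeneration in an inverse limit of thin Schubert cells. It starts from the computation of the fan $\TGr_0(3,8)$ in \cite{BBRS}, sorts the $57\,344$ orbits of cones into six families, and analyzes the corresponding limits with the help of software. Schock's theory of quasilinear varieties gives another approach for $n=6,7$, but it does not apply to $n=8$; see \cite[\S1]{Schock}.

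We prove Theorem \ref{thm:schoen} by hand, together with the cases $n\leq 7$. The lines of the \textit{M\"obius--Kantor configuration} are the triples in
\begin{equation}
\label{eq:MK}
    \cM = \{126,\ 145,\ 178,\ 235,\ 248,\ 347,\ 368,\ 567\}.
\end{equation}
Let $\spCone^{\circ}$ be the set of weight vectors that, modulo the lineality space, are positive on $\cM$ and zero on all other triples. This is the relative interior of the cone $\spCone$ of \cite[\S5]{CoreyLuber}. We call $\sw\in\TGr_0(3,n)$ \textit{exceptional} if $n=8$ and $\sw$ lies in the $\Sn{8}$--orbit of $\spCone^{\circ}$.

\begin{theorem}
\label{thm:structure}
Let $3\leq n\leq 8$ and $\sw\in\TGr_0(3,n)$.
\begin{enumerate}
    \item If $\sw$ is not exceptional, then $\init_{\sw}\Gr_0(3,n)$ is isomorphic to an open subvariety of $\A^{3(n-3)}$.
    \item If $\sw$ is exceptional, then $\init_{\sw}\Gr_0(3,8)\cong \GG_m^{15}\sqcup\GG_m^{15}$.
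\end{enumerate}
\end{theorem}

\noindent This contains Theorem \ref{thm:schoen}, as well as the results on connected components in \cite[Theorems~1.3 and~1.4]{CoreyLuber}. From tropical geometry we use only the fundamental theorem and the fact that initial degenerations preserve dimension.

The proof is modeled on a familiar argument for realization spaces of rank-3 matroids: a point that lies on at most two lines can be deleted without affecting smoothness. See \cite{NazirYoshinaga}, \cite[\S4]{Corey} and \cite[\S3]{CoreyLuberSingular}. In \cite{Corey, CoreyLuber} that argument is applied to one thin Schubert cell at a time, and the labor lies in assembling the cells. We instead delete a point from the whole initial degeneration at once. To do so, we lift $\sw$ to a configuration of $n$ points over a valued field, and define a valuative analog of lying on three lines, which we call being \textit{pinned}. A point that is not pinned can be removed. If all points are pinned, then they reduce to the Fano plane, which is impossible over $\C$, or to the M\"obius--Kantor configuration.

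Other ingredients also have precedents. Cueto, H\"abich and Werner \cite[\S6]{CHW} use three-term relations to present the initial degenerations of $\Gr_0(2,n)$ as open subsets of tori. The special role of the Fano plane for $\TGr_0(3,7)$ is known from \cite{SpeyerSturmfels, HJJS}. The realizations of $\cM$ are classical, and Corey and Luber discovered that they produce a disconnected initial degeneration.

The paper is organized as follows. In \S\ref{sec:configurations} we fix notation and define pinned points. The deletion step is in \S\ref{sec:removing}, and the exceptional degeneration is computed in \S\ref{sec:exceptional}. In \S\ref{sec:proofs} we classify the configurations in which every point is pinned, and deduce both theorems.

\section{Configurations over a valued field}
\label{sec:configurations}

Throughout, $3\leq n\leq 8$. We write small subsets of $[n]$, and their unions, by juxtaposition. For example, $xA=\{x\}\cup A$.

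\subsection{The Grassmannian and its initial degenerations}
\label{sec:Grassmannian}

Let $p_{ijk}$ be the Pl\"ucker coordinates, taken to be alternating in their indices. The Pl\"ucker relations generate an ideal $I_n\subset \C[p_\lambda^{\pm} : \lambda\in\binom{[n]}{3}]$. It defines the cone over $\Gr_0(3,n)$, an irreducible variety of dimension $3n-8$. For $\sw\in\R^{\binom{[n]}{3}}$, let $\init_{\sw}f$ be the sum of the terms of $f$ of least $\sw$-weight, and set
\begin{equation*}
    \init_{\sw}I_n=\langle \init_{\sw}f \,:\, f\in I_n\rangle \hspace{20pt}\text{and}\hspace{20pt} R_{\sw}=\C[p_\lambda^{\pm}]/\init_{\sw}I_n .
\end{equation*}
We regard $\TGr_0(3,n)$ as the set of $\sw$ with $R_{\sw}\neq 0$. The initial degeneration $\init_{\sw}\Gr_0(3,n)$ is obtained from $\Spec R_{\sw}$ by setting any one Pl\"ucker coordinate equal to $1$. Since $I_n$ is $\Z^n$-graded, $R_{\sw}$ depends only on the class of $\sw$ modulo the \textit{lineality space}, which consists of the vectors $(c_i+c_j+c_k)_{ijk}$ with $c\in\R^n$.

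Let $\K=\C(\!(t^{\R})\!)$ be the field of Hahn series, with absolute value $|\cdot|=e^{-\val(\cdot)}$, valuation ring $\cO$, and maximal ideal $\fm$. A bar denotes reduction modulo $\fm$. Given $v_1,\ldots,v_n\in\K^3$, we write $[ijk]=\det(v_i,v_j,v_k)$. The following standard facts hold for each $\sw\in\TGr_0(3,n)$.
\begin{enumerate}
    \item[(F1)] The ring $R_{\sw}$ has dimension $3n-8$. Indeed, every minimal prime of an initial ideal of a homogeneous prime ideal has the dimension of that prime ideal \cite[\S2.4]{MaclaganSturmfels}.
    \item[(F2)] There are $v_1,\ldots,v_n\in\K^3$ with $\val[\lambda]=\sw_\lambda$ for all triples $\lambda$. This is the fundamental theorem of tropical geometry \cite[Theorem~3.2.3]{MaclaganSturmfels}.
\end{enumerate}
We call such a configuration a \textit{lift} of $\sw$. From now on, we fix $\sw\in\TGr_0(3,n)$ and a lift.

\subsection{Clusters}

Let $\tau$ be a triple and $r,s\in[n]\setminus\tau$. We write $r\sim_\tau s$ if the three ratios $[ijs]/[ijr]$, for $ij\subset\tau$, have the same leading term. By Cramer's rule, this says that in the basis $(v_i)_{i\in\tau}$ the coordinates of $v_s$ are, up to a common factor, those of $v_r$ multiplied by elements of $1+\fm$. The classes of this equivalence relation are the \textit{clusters} of $\tau$. The triple $\tau$ is \textit{thin} if it has just one cluster. A cluster is \textit{large} if it has at least four elements. As $n\leq 8$, a triple has at most one large cluster.

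Changing coordinates on $\K^3$ and rescaling the $v_i$ preserves all clusters, and translates $\sw$ along the lineality space. We use these operations freely.

\begin{lemma}
\label{lem:nested}
Suppose distinct triples $abc$ and $abd$ have large clusters $S$ and $S'$, respectively. If $d\in S$, then $S'\subsetneq S$. In particular, when $n\geq 7$, distinct thin triples share at most one element.
\end{lemma}

\begin{proof}
Both $S$ and $S'$ contain at least three of the at most four elements outside $abcd$, so there is an $r\in S\cap S'$. We may assume that $v_a,v_b,v_c$ is the standard basis, that $v_r=(1,1,1)$, and that $v_d=(1-\epsilon_1,1-\epsilon_2,1)$. Here $\epsilon_1,\epsilon_2\in\fm$ because $d\sim_{abc}r$. Now $v_r=\epsilon_1v_a+\epsilon_2v_b+v_d$, so for $s\in S'$ the vector $v_s$ is proportional to
\begin{equation*}
    u_1\epsilon_1v_a+u_2\epsilon_2v_b+u_3v_d \hspace{20pt}\text{for some } u_1,u_2,u_3\in 1+\fm.
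\end{equation*}
All three coordinates of this vector lie in $1+\fm$. Hence $s\neq c$ and $s\in S$. The inclusion is strict since $d\notin S'$. If both triples were thin, then we would have $d\in S$ and $|S|=|S'|$, which proves the last statement.
\end{proof}

Let $F\subset[n]$ have four elements. The lift is \textit{normalized at $F$} if the vectors indexed by $F$ are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$, and every $v_i$ lies in $\cO^3$ with $\bar v_i\neq 0$. This can always be arranged, and we then view the $\bar v_i$ as points of $\P^2_{\C}$.

\begin{lemma}
\label{lem:collinear}
Suppose the lift is normalized at $F$. If a cluster of $\tau$ contains two elements of $F$, then $[\tau]\in\fm$, i.e., the points $\bar v_i$ for $i\in\tau$ are collinear.
\end{lemma}

\begin{proof}
Otherwise $(v_i)_{i\in\tau}$ is an $\cO$-basis of $\cO^3$. Then $r\sim_\tau s$ implies that $\bar v_r$ and $\bar v_s$ are proportional, which is false for distinct $r,s\in F$.
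\end{proof}

\subsection{Pinned points}

We say that $x\in[n]$ is \textit{pinned} if there are three disjoint pairs $A,B,C\subset[n]\setminus x$ with the following properties.
\begin{enumerate}
    \item[(P1)] Each of the triples $xA$, $xB$, $xC$ has a cluster containing the other two pairs.
    \item[(P2)] At least two of these triples are thin.
\end{enumerate}
In particular, pinned points exist only when $n\geq 7$.

\section{Removing a point}
\label{sec:removing}

Let $n\geq 4$, and let $\sw'$ be the restriction of $\sw$ to the triples in $[n-1]$. The inclusion $I_{n-1}\subset I_n$ induces a ring map $R_{\sw'}\to R_{\sw}$, and so $\sw'\in\TGr_0(3,n-1)$. This section is devoted to the following statement.

\begin{proposition}
\label{prop:remove}
If $n$ is not pinned, then three of the coordinates $p_{ijn}$ generate an $R_{\sw'}$-submodule of $R_{\sw}$ that contains all of the $p_{ijn}$.
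\end{proposition}

\subsection{The dual line arrangement}

Consider the affine plane over $\K$ consisting of the linear forms $\varphi$ on $\K^3$ with $\varphi(v_n)=1$. For $i\in[n-1]$, the equation $\varphi(v_i)=0$ defines a line $\ell_i$ in this plane. The lines $\ell_i$ and $\ell_j$ meet at the point
\begin{equation*}
    P_{ij}=P_{ji}=\det(v_i,v_j,\,\cdot\,)/[ijn].
\end{equation*}
The points $P_{12},P_{13},P_{23}$ are not collinear. Among all triangles with vertices in $\{P_{ij}\}$, pick one whose area has maximal absolute value, and use affine coordinates in which its vertices are $(0,0)$, $(1,0)$, $(0,1)$. By Cramer's rule, every $P_{ij}$ lies in $\cO^2$. The reductions $\bar P_{ij}\in\C^2$ are not all collinear. The set $\ell_i\cap\cO^2$ reduces to a line $\bar\ell_i\subset\C^2$, which contains $\bar P_{ij}$ for all $j$. Let $\|\cdot\|$ be the maximum norm on $\K^2$. Two points of $\cO^2$ are at distance less than $1$ if they have the same reduction, and at distance $1$ otherwise.

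\begin{lemma}
\label{lem:threeTerm}
Let $i,j,r,s\in[n-1]$ be distinct, and consider the inequality
\begin{equation}
\label{eq:far}
    \|P_{is}-P_{ir}\|<\|P_{ij}-P_{ir}\|.
\end{equation}
\begin{enumerate}
    \item If it fails, then $p_{ijn}\in R_{\sw'}\,p_{irn}+R_{\sw'}\,p_{isn}$ in $R_{\sw}$.
    \item If it holds, and also holds with $i$ and $j$ interchanged, then $r\sim_{ijn}s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the three-term Pl\"ucker relation
\begin{equation}
\label{eq:threeTerm}
    p_{irs}\,p_{ijn}-p_{ijs}\,p_{irn}-p_{irj}\,p_{isn}=0
\end{equation}
to the lift, with an arbitrary vector in place of $v_n$. This gives $P_{ij}=\alpha P_{ir}+\beta P_{is}$, where
\begin{equation*}
    \alpha=\frac{[ijs][irn]}{[irs][ijn]},\hspace{20pt} \beta=\frac{[irj][isn]}{[irs][ijn]},\hspace{20pt} \alpha+\beta=1.
\end{equation*}
Thus $P_{ij}-P_{ir}=\beta(P_{is}-P_{ir})$, and Formula \eqref{eq:far} says that $|\beta|>1$. If $|\beta|\leq 1$, then also $|\alpha|\leq 1$, so $p_{irs}p_{ijn}$ occurs in the initial form of the relation \eqref{eq:threeTerm}. As $p_{irs}$ is a unit of $R_{\sw'}$, we obtain (1). If $|\beta|>1$, then
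\begin{equation*}
    \frac{[ijs]/[ijr]}{[ins]/[inr]}=-\frac{\alpha}{\beta}=1-\frac{1}{\beta}\in 1+\fm.
\end{equation*}
Together with the same statement for $j$, this proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:remove}}

All indices below, other than $n$ itself, lie in $[n-1]$. The points $\bar P_{ij}$ are not all equal, so there is an $a$ for which the points $\bar P_{aj}$ are not all equal. They are not all collinear, so there is a point $\bar P_{bb'}\notin\bar\ell_a$. The lines $\bar\ell_a$ and $\bar\ell_b$ are then distinct, and they meet at $o=\bar P_{ab}$. Choose $a'$ with $\bar P_{aa'}\neq o$, and note that also $\bar P_{bb'}\neq o$. Set
\begin{equation*}
    N=R_{\sw'}\,p_{abn}+R_{\sw'}\,p_{aa'n}+R_{\sw'}\,p_{bb'n}\subset R_{\sw}.
\end{equation*}
Call a pair $ij$ \textit{good} if $p_{ijn}\in N$, and call an index \textit{good} if all pairs containing it are good. The other pairs and indices are \textit{bad}. We assume that there is a bad pair $cc'$, and show that $n$ is pinned.

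By Lemma \ref{lem:threeTerm}(1), for $r\neq s$ we have:
\begin{equation}
\label{eq:rule}
    \text{if $ij$ is bad and $ir$, $is$ are good, then \eqref{eq:far} holds, and so $\bar P_{ir}=\bar P_{is}$.}
\end{equation}
Since $\bar P_{aa'}\neq\bar P_{ab}\neq\bar P_{bb'}$, it follows that $a$ and $b$ are good. If $i$ is a bad index, then \eqref{eq:rule} gives $\bar P_{ia}=\bar P_{ib}$. This point lies on $\bar\ell_a$ and $\bar\ell_b$, so it is $o$. Using \eqref{eq:rule} once more, we find that
\begin{equation}
\label{eq:origin}
    \bar P_{ir}=o \hspace{15pt}\text{for every bad index $i$ and every good index $r$.}
\end{equation}
This has two consequences. First, $a'$ and $b'$ are good. Second, since there are both good and bad indices, every line $\bar\ell_i$ passes through $o$. Therefore $\bar\ell_{a'}=\bar\ell_a$ and $\bar\ell_{b'}=\bar\ell_b$, and the six indices $a,a',b,b',c,c'$ are distinct.

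Let $S_a$ be the set of $r\notin aa'$ with $\bar P_{ar}=\bar P_{a'r}=o$. Because $\bar P_{aa'}\neq o$, Lemma \ref{lem:threeTerm}(2) shows that $S_a$ lies in one cluster of $aa'n$. The set $S_a$ contains every bad index by \eqref{eq:origin}, and it contains every $r$ with $\bar\ell_r\neq\bar\ell_a$. In particular, it contains $b,b',c,c'$. The analogous statements hold for the set $S_b$ and the triple $bb'n$. Finally, all good indices lie in one cluster of $cc'n$, by \eqref{eq:rule} and Lemma \ref{lem:threeTerm}(2). Thus the pairs $aa'$, $bb'$, $cc'$ satisfy (P1).

If $n=7$, then (P2) follows from (P1). If $n=8$, let $e$ be the remaining index. When $e$ is bad, it lies in $S_a\cap S_b$, so $aa'n$ and $bb'n$ are thin. When $e$ is good, $cc'n$ is thin; moreover $\bar\ell_e$ differs from $\bar\ell_a$ or from $\bar\ell_b$, so one of $aa'n$, $bb'n$ is thin as well. Hence $n$ is pinned. \qed

\section{The exceptional initial degeneration}
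\label{sec:exceptional}

Recall the set $\cM$ from Formula \eqref{eq:MK}. Any two of its triples share at most one element, and each element lies in three of them. So each element is joined by a triple of $\cM$ to all but one of the others.

\begin{lemma}
\label{lem:MK}
Consider a complex $3\times 8$ matrix with nonzero columns whose minors indexed by $\cM$ vanish. If its first four columns are those of
\begin{equation*}
    M(z)=\begin{bmatrix}
    1&0&0&1&0&1&z&1\\
    0&1&0&1&1&z&z&z\\
    0&0&1&1&1&0&1&1
    \end{bmatrix},
\end{equation*}
then, after rescaling the other columns, it equals $M(z)$ for a root $z$ of $z^2-z+1$. For either root, the maximal minors of $M(z)$ not indexed by $\cM$ are nonzero.
\end{lemma}

\begin{proof}
We determine the columns up to scale. By $145$ and $235$, the fifth is $(0,1,1)$. By $126$, the sixth is $(y,z,0)$ for some $y,z$. By $248$ and $368$, the eighth is $(y,z,y)$. By $347$ and $178$, the seventh is $(z,z,y)$. Now $567$ gives $z^2-yz+y^2=0$. So $y\neq 0$, and we may take $y=1$.

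As $z\neq 0,1$, the columns are distinct points of $\P^2$. Suppose a triple outside $\cM$ lies on a line $\ell$. Two of its elements are joined, so $\ell$ contains some $\tau\in\cM$ and a fourth point. The fourth point is joined to two points of $\tau$, which puts two more points on $\ell$. Each of the last two points forms a triple of $\cM$ with two of these six. So all eight points lie on $\ell$, which is absurd.
\end{proof}

\begin{proposition}
\label{prop:exceptional}
If $\sw$ is exceptional, then $\init_{\sw}\Gr_0(3,8)\cong\GG_m^{15}\sqcup\GG_m^{15}$.
\end{proposition}

\begin{proof}
We may assume that $\sw$ is positive on $\cM$ and zero elsewhere. Set $q_\lambda=0$ for $\lambda\in\cM$, and $q_\lambda=p_\lambda$ otherwise. For each Pl\"ucker relation $f$, the polynomial $f(q)$ is either $0$ or $\init_{\sw}f$, so it vanishes in $R_{\sw}$. The elements $q_\lambda/p_{123}$ therefore define an $R_{\sw}$-point of the standard affine chart of $\Gr(3,8)$. In other words, they are the maximal minors of a matrix over $R_{\sw}$ that begins with the identity matrix. Its other entries have the form $\pm q_\lambda/p_{123}$, so they are units, apart from the two zeros given by $126$ and $235$. Hence we may scale rows and columns so that the fourth column becomes $(1,1,1)$, and the calculation in Lemma \ref{lem:MK} goes through over $R_{\sw}$. It shows that the matrix equals
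\begin{equation*}
    \diag(u_1,u_2,u_3)^{-1}\,M(z)\,\diag(u_1,\ldots,u_8),
\end{equation*}
where the $u_i\in R_{\sw}$ are units, $u_4=1$, and $z\in R_{\sw}$ satisfies $z^2-z+1=0$. By Lemma \ref{lem:MK}, the minors of $M(z)$ not indexed by $\cM$ are units of $\C[z]/\langle z^2-z+1\rangle\cong\C\times\C$. It follows that $R_{\sw}$ is generated over this ring by sixteen units and their inverses: the seven $u_i$ with $i\neq 4$, the eight $p_\lambda$ with $\lambda\in\cM$, and $p_{123}$. Thus $\Spec R_{\sw}=Z_1\sqcup Z_2$, where $Z_1$ and $Z_2$ are closed subschemes of $\GG_m^{16}$, one for each root of $z^2-z+1$.

Complex conjugation of coefficients preserves $\init_{\sw}I_8$, and it fixes the element
\begin{equation*}
    z=\frac{p_{136}\,p_{234}}{p_{134}\,p_{236}}\in R_{\sw}.
\end{equation*}
As the two roots are conjugate, it exchanges $Z_1$ and $Z_2$. By (F1), both therefore have dimension $16$, and so both equal $\GG_m^{16}$. Now set $p_{123}=1$.
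\end{proof}

\begin{remark}
Every vector in $\spCone^{\circ}$ does lie in $\TGr_0(3,8)$. To find a lift, solve the equations $[\lambda]=t^{\sw_\lambda}$ for $\lambda\in\cM$ in the order used in Lemma \ref{lem:MK}. The last one is a polynomial equation for $z$ over $\cO$ that reduces to $z^2-z+1=0$, so Hensel's lemma applies.
\end{remark}

\section{Proofs of Theorems \ref{thm:schoen} and \ref{thm:structure}}
\label{sec:proofs}

\subsection{Configurations in which every point is pinned}

In this subsection we assume that every $x\in[n]$ is pinned, so that $n$ is $7$ or $8$. For each $x$, fix three pairs satisfying (P1) and (P2), and call them the \textit{pairs of $x$}. They cover all but at most one element of $[n]\setminus x$.

\begin{lemma}
\label{lem:Fano}
No triple has a cluster with exactly four elements.
\end{lemma}

\begin{proof}
Suppose $\tau$ has such a cluster $S$. We show that $\tau\cup S$ reduces to a Fano plane. If $n=8$, let $e$ be the element outside $\tau\cup S$.

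\medskip

\noindent\textbf{Step 1}: \textit{For each $x\in\tau$, two of the pairs of $x$ partition $S$.} Write $\tau=xyz$. No pair of $x$ has the form $yd$ or $zd$ with $d\in S$. Indeed, $xyd$ or $xzd$ would have a large cluster by (P1), and this would be a proper subset of $S$ by Lemma \ref{lem:nested}. On the other hand, some pair of $x$ contains $y$ or $z$, say $y$. So this pair is $yz$ or $ye$. If it is $yz$, then the other two pairs lie in $S$ by (P1). If it is $ye$, then $z$ has no possible partner, and again the other two pairs lie in $S$.

\medskip

\noindent\textbf{Step 2}: \textit{Distinct $x,y\in\tau$ give distinct partitions of $S$.} Suppose both give $S=A\sqcup B$, and let $C$ be the third pair of $x$. By (P2), we may assume that $yA$ is thin. By Lemma \ref{lem:nested}, the large cluster of $xA$ lies in that of $yA$, so it omits $y$. It contains $C$, and therefore $C=[n]\setminus(S\cup xy)$. By symmetry, $C$ is also the third pair of $y$. Applying (P2) to both $x$ and $y$, we find $D\in\{A,B,C\}$ such that $xD$ and $yD$ are both thin. This contradicts Lemma \ref{lem:nested}.

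\medskip

Now normalize the lift at $S$. If $x\in\tau$ gives the partition $A\sqcup B$, then $\bar v_x$ lies on the two lines spanned by $A$ and by $B$, by (P1) and Lemma \ref{lem:collinear}. All three partitions occur by Step 2, so the points $\bar v_x$ for $x\in\tau$ are
\begin{equation*}
    (1:1:0),\hspace{15pt}(1:0:1),\hspace{15pt}(0:1:1).
\end{equation*}
They are collinear by Lemma \ref{lem:collinear}, but their determinant is $-2\neq 0$.
\end{proof}

\begin{proposition}
\label{prop:allPinned}
If every element of $[n]$ is pinned, then $\sw$ is exceptional.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Fano}, each cluster in (P1) has five elements. So $n=8$, and every element lies in at least three thin triples. By Lemma \ref{lem:nested}, thin triples pairwise share at most one element, so every element lies in exactly three.

Pick any $x$, and let $y$ be the unique element that shares no thin triple with $x$. The thin triples through $x$ and through $y$ give two perfect matchings of the other six elements. These matchings have no common pair, so their union is a hexagon. Each vertex of the hexagon lies in one more thin triple. That triple avoids $x$ and $y$ and contains no edge, so it consists of alternate vertices. Relabel so that $x=1$, $y=3$, the hexagon is $2,6,8,7,4,5$ in cyclic order, and $126$ is thin. Then the set of thin triples is $\cM$.

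Normalize the lift at $1234$. Each $\lambda\in\cM$ omits at least two elements of $1234$, so $\val[\lambda]>0$ by Lemma \ref{lem:collinear}. By Lemma \ref{lem:MK}, we have $\val[\lambda]=0$ for all other triples. Hence $\sw\in\spCone^{\circ}$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Part (2) is Proposition \ref{prop:exceptional}. For (1), we show by induction on $n$ that if $\sw$ is not exceptional, then $R_{\sw}$ is obtained from a polynomial ring in $3n-8$ of the Pl\"ucker coordinates by inverting one element. Setting one of these coordinates equal to $1$ then gives the statement.

For $n=3$, we have $R_{\sw}=\C[p_{123}^{\pm}]$. Let $n\geq 4$. By Proposition \ref{prop:allPinned}, some element is not pinned, and we may assume that it is $n$. Consider the map $R_{\sw'}[y_1,y_2,y_3]\to R_{\sw}$ that sends the variables to the three coordinates from Proposition \ref{prop:remove}. Each $p_{ijn}$ is the image of a linear form; let $f$ be the product of these forms. We obtain a surjection
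\begin{equation*}
    R_{\sw'}[y_1,y_2,y_3][1/f]\longrightarrow R_{\sw}.
\end{equation*}
As $n-1\leq 7$, the inductive hypothesis applies to $\sw'$. So the source is a finitely generated domain of dimension $3n-8$. Its proper quotients have smaller dimension, and hence the surjection is an isomorphism by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schoen}]
The schemes in both parts of Theorem \ref{thm:structure} are smooth.
\end{proof}

\begin{remark}
Corey and Luber also show that the closed immersion $\init_{\sw}\Gr_0(3,8)\hookrightarrow\Gr(\sw)$ of \cite[Theorem~1.1]{Corey} is an isomorphism. Here $\Gr(\sw)$ is the inverse limit of the thin Schubert cells $\Gr(\sQ)$, as $\sQ$ runs over the cells of the subdivision of the hypersimplex induced by $\sw$. Our argument recovers this as well.

On $\Gr(\sw)$, the ratios $p_\lambda/p_\mu$ along the edges of the subdivision form a $1$-cocycle. The hypersimplex is contractible, so these ratios identify $\Gr(\sw)$ with a closed subscheme of the Pl\"ucker torus. The initial form of a three-term relation vanishes on $\Gr(\sw)$, since it is an equation of $\Gr(\sQ)$ for the smallest cell $\sQ$ containing the center of the corresponding octahedral face. When $\sw$ is not exceptional, these initial forms are the only equations used in the induction, so they generate $\init_{\sw}I_8$. When $\sw$ is exceptional, the same is true of the equations $f(q)$ in Proposition \ref{prop:exceptional}, which are those of the cell whose nonbases form $\cM$. In both cases, $\Gr(\sw)\subset\init_{\sw}\Gr_0(3,8)$.
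\end{remark}

\begin{remark}
The application to the Chow quotient of $\Gr(3,8)$ in \cite[\S7]{CoreyLuber} uses, besides the theorems proved here, the secondary fan structure on $\TGr_0(3,8)$ and a convexity property of that fan due to Schock. We do not reprove those two inputs.
\end{remark}

\end{document}
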